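\documentclass[10pt,prl,amsmath,amssymb,aps,twocolumn]{revtex4-1}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{Exact nonrelativistic limit of fermions with holographic interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the nonrelativistic limit of the holographic model that Plantz and Stoof proposed for the unitary Fermi gas. We prove that the spectra at the bottom of the particle band collapse, and we obtain the universal Green's function in closed form. Of the four model parameters only the Yukawa coupling $\lambda$ survives. For $0<|\lambda|<\sqrt{3/8}$ the limit is a non-Fermi liquid with a damping proportional to the temperature and a dynamical exponent $z=\sqrt{3/2}/|\lambda|>2$. For $|\lambda|\geq\sqrt{3/8}$ it is an ideal Fermi gas, so the interacting spectra found numerically at $\lambda=-3/4$ belong to a slow crossover. We also derive the equation of state and show that the contact is entirely an effect of the frequency cutoff.
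\end{abstract}

\maketitle

\textit{Introduction.}--- An ultracold Fermi gas at a Feshbach resonance has no interaction length scale. Its dimensionless thermodynamic functions therefore depend only on the product $\beta\mu$ of inverse temperature and chemical potential \cite{Ho}, and they have been measured precisely \cite{Nascimbene,Ku}. Its short-distance correlations are summarized by the contact $C$, the coefficient of the $1/k^4$ tail of the momentum distribution \cite{Tan}. These properties make the gas a natural target for holography, and several nonrelativistic gravitational duals have been put forward \cite{Son,McGreevy,Kachru,Bekaert}.

Plantz and Stoof \cite{PS} took another route, which gives single-particle spectra directly. They coupled a massive Dirac fermion semiholographically \cite{FP,Gursoy} to a mass-deformed conformal field theory (CFT) \cite{PGS} and considered the limit of a large speed of light $c$. For one set of parameters and $k_{\rm B}T/M_0c^2$ between $10^{-4}$ and $10^{-3}$, they found numerically that the rescaled spectra collapse onto curves resembling those of the unitary gas. To our knowledge it has remained open whether the limit exists, what it is, and which parameters it depends on. In this Letter we answer these questions analytically. Our main result is Eq.~\eqref{main}, which gives the universal Green's function for every nonzero Yukawa coupling.

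Several ingredients of our analysis are known. Faulkner \textit{et al.} showed that an AdS$_2$ throat produces a self-energy proportional to $\omega^{2\nu}$, with a change of regime at $\nu=1/2$, and they obtained its thermal form in terms of Gamma functions \cite{FLMV,FILMV}. The relation $z=1/\nu$ is familiar from order parameters coupled to such a throat \cite{FHR,Jensen,ILM}. These results do not apply directly here, because the present background has no regular extremal horizon. It develops a singular throat whose four-dimensional analog was written down by Horowitz and Roberts \cite{HR} and seen numerically in Ref.~\cite{HHKS}. We prove that this throat must form, determine the exponent $\nu$ that it generates, and control the corrections that accumulate along it.

\textit{Holographic interactions.}--- We put $\hbar=c=k_{\rm B}=1$, so that $c\to\infty$ means that energies become small compared with the bare mass $M_0$. The background of Ref.~\cite{PS} solves the field equations of the five-dimensional Lagrangian $R+12-\frac14F^2-\frac12(\partial\phi)^2+\frac32\phi^2$. In terms of the proper distance $y$ to the regular horizon, the metric is
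\begin{equation}
\dd s^2=-a(y)^2\dd t^2+\dd y^2+r(y)^2\dd\mathbf{x}^2 .
\end{equation}
At the horizon $a\simeq2\pi Ty$ and $A_t=0$. At the AdS$_5$ boundary $a/r\to1$, $qA_t\to\mu_0$ and $r\phi\to\alpha M_0$, where $\mu_0$ is the relativistic chemical potential and $\alpha>0$ is a constant whose value plays no role.

For each helicity the retarded Green's function of the fermion is a $2\times2$ matrix in particle-antiparticle space,
\begin{equation}\label{G}
G^{-1}=\omega+\mu_0-k\sigma_1-M_0\sigma_3+g^2\lim_{y\to\infty}r^{2M}S .
\end{equation}
The matrix $S$ starts from the infalling value $S(0)=i$ and obeys
\begin{equation}\label{ric}
S'+2MS=w+B+S(w-B)S ,
\end{equation}
with $w=(\omega+qA_t)/a$ and $B=\lambda\phi\sigma_3-k\sigma_1/r$. The spectral function is $\rho=-(2/\pi)\im\tr G$. The model parameters are the bulk charge $q>0$, the bulk mass $|M|<1/2$, the Yukawa coupling $\lambda\neq0$, and the coupling $g>0$ to the CFT, measured in units of $M_0$. They are held fixed as $c\to\infty$.

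\textit{Nonrelativistic limit.}--- At $k=0$ the matrix $G^{-1}$ is diagonal, with entries $D_+(\omega)$ for the particle and $D_-(\omega)$ for the antiparticle. We define the wavefunction renormalization factor, the chemical potential measured from the band bottom, and the band curvature by
\begin{gather}
\frac1Z=\partial_\omega\re D_+(0),\qquad \mu=Z\re D_+(0),\nonumber\\
\frac1{2m}=-\partial_{k^2}\re\frac1{\tr G}\Big|_{\omega=k=0}.\label{defs}
\end{gather}
The effective mass is $M_{\rm eff}=m/Z$, and $\epsilon_k=k^2/2M_{\rm eff}$. By a nonrelativistic limit we mean any sequence of backgrounds with the following properties.

(i) $T/M_0\to0$, and $\mu_0/M_0$ tends to a positive constant $\mu_0^*/M_0$.

(ii) The limit point is the bottom of a parabolic particle band that does not touch the antiparticle band. That is, $D_+(0)/M_0\to0$, the ratio $M_0/D_-(0)$ is bounded, and $m/M_0$ is positive and bounded.

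(iii) $\beta\mu$ tends to a finite value.

\noindent These conditions formalize the procedure of Ref.~\cite{PS}. They assume nothing about the interior geometry. In the supplemental material we prove the following statement. We also show there that such sequences exist for every $\lambda\neq0$ and every $\beta\mu$, at least if $\sqrt3q\le M$ and $g$ is small.

\medskip
\noindent\textbf{Theorem.} \textit{Let $\nu=\sqrt{2/3}\,|\lambda|$. In every nonrelativistic limit, at fixed $x=\beta\omega$ and $\beta\epsilon_k$,}
\begin{equation}\label{main}
\frac TZ\tr G(\omega,k)\longrightarrow\frac1{\beta\mu-\beta\epsilon_k+\Phi_\nu(x)} .
\end{equation}
\textit{Here $\Phi_\nu(x)=x$ for $\nu\ge1/2$, whereas for $\nu<1/2$}
\begin{gather}\label{Phi}
\Phi_\nu(x)=iK_\nu\frac{\Gamma(\frac12+\nu-\frac{ix}{2\pi})}{\Gamma(\frac12-\nu-\frac{ix}{2\pi})},\\
K_\nu=2\cot(\pi\nu)\frac{\Gamma(\frac12-\nu)}{\Gamma(\frac12+\nu)} .\nonumber
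\end{gather}
\textit{The convergence is locally uniform for $\im x>0$, and includes the real axis if $\nu<1/2$. Moreover, for all $\nu>0$,}
\begin{gather}\label{log}
\frac{\im D_+(0)}{M_0}\asymp\Big(\frac T{M_0}\Big)^{2\nu}\ln^\eta\frac{M_0}T,\\
\eta=\frac{2\nu}3+\frac{2q^2-M^2}{6\nu},\nonumber
\end{gather}
\textit{and $Z\asymp1$ if $\nu>1/2$.}
\medskip

The symbol $\asymp$ means that the ratio of the two sides stays between positive constants.

The physical origin of this result is simple. The scalar potential has no minimum, so the horizon value $\phi_+$ of the sourced field grows without bound upon cooling, as $\phi_+^2\simeq4\ln(M_0/T)$. The geometry near the horizon is locally that of an AdS$_2$ black hole with the shrinking radius $\sqrt{2/3}/\phi$. In units of this radius the bulk mass, the charge and the momentum all tend to zero. The Yukawa mass $|\lambda|\phi$ instead tends to the constant $\nu$.

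The collapse thus also removes the parameters $q$, $M$ and $g$ and the sign of $\lambda$. It has a sharp threshold at
\begin{equation}
|\lambda|=\sqrt{3/8}\simeq0.612 .
\end{equation}
Below the threshold the damping at zero frequency is
\begin{equation}
Z\im D_+(0)\simeq2T\cot(\pi\nu),
\end{equation}
for any nonzero $g$. Equation \eqref{log} then shows that $Z\to0$. It also shows that the thermal momentum obeys $k^2\sim mT/Z\propto T^{2\nu}$ up to a logarithm, so that $z=1/\nu>2$. At and above the threshold, $\rho/Z$ tends to the ideal form $2\delta(\omega+\mu-\epsilon_k)$ on the thermal scale.

\textit{Unitary fermions.}--- As in Ref.~\cite{PS}, we define the momentum distribution by $N(k)=Z^{-1}\int_{-\Lambda T}^\infty\dd\omega\,\rho\,n_F$, with $n_F=1/(e^x+1)$ and a cutoff $\Lambda>\beta\mu$. Since $-\tr G$ maps the upper half plane into itself, Eq.~\eqref{main} implies weak convergence of the rescaled spectral measures. Its value at $x=i$ bounds their tails uniformly. Hence
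\begin{equation}\label{N}
N(k)\to-\frac2\pi\int_{-\Lambda}^\infty\dd x\,n_F\im\frac1{\beta\mu-\beta\epsilon_k+\Phi_\nu(x+i0)} .
\end{equation}
We integrate this limiting distribution over momentum, using $-\int_0^\infty\dd s\sqrt s\,\im(\zeta-s)^{-1}=\pi\re\sqrt\zeta$ for $\im\zeta>0$. The result is the equation of state
\begin{equation}\label{eos}
n=\frac{(2M_{\rm eff}T)^{3/2}}{2\pi^2}\int_{-\Lambda}^\infty\dd x\,\frac{\re\sqrt{\beta\mu+\Phi_\nu(x)}}{e^x+1} .
\end{equation}

For $\nu\ge1/2$, Eqs.~\eqref{N} and \eqref{eos} are those of the ideal gas and the contact vanishes. For $\nu<1/2$, expanding Eq.~\eqref{N} at large $k$ does give a tail $C/k^4$, with
\begin{align}
\frac{C}{(M_{\rm eff}T)^2}&=\frac8\pi\int_{-\Lambda}^\infty\dd x\,n_F\im\Phi_\nu\label{contact}\\
&=\frac{16K_\nu\cos\pi\nu}{1+2\nu}\Big(\frac\Lambda{2\pi}\Big)^{1+2\nu}+O(\Lambda^{2\nu-1}).\nonumber
\end{align}
To obtain the second line, note that $\im\Phi_\nu$ is even and $n_F(x)+n_F(-x)=1$. The integral therefore equals $\frac12\im\int_{-\Lambda}^\Lambda\Phi_\nu\dd x$ up to exponentially small terms. We move the contour to the upper semicircle, where $\Phi_\nu=iK_\nu(-ix/2\pi)^{2\nu}[1+O(x^{-2})]$. The contact thus diverges with the cutoff, and nothing remains once the divergence is subtracted. The choice $\Lambda=10\beta\mu$ of Ref.~\cite{PS} turns it into a function of $\beta\mu$ alone, but that function is set by the cutoff.

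The parameters used in Ref.~\cite{PS} are $\{q,M,\lambda,g\}=\{1,49/100,-3/4,1/3\}$, for which we take the band structure (ii) from the numerical results reported there. They give $2\nu=\sqrt{3/2}>1$, so the limit is an ideal gas. The approach to it is slow, since
\begin{equation}
\frac{Z\im D_+(0)}T\asymp\Big(\frac T{M_0}\Big)^{2\nu-1}\ln^{\eta}\frac{M_0}T
\end{equation}
with $2\nu-1\simeq0.22$ and $\eta\simeq0.89$. The right-hand side drops by less than a quarter between $T/M_0=10^{-3}$ and $10^{-4}$. This suggests why broad peaks appeared to collapse in that window, although subleading terms need not be small there.

Our $Z$ agrees in the limit with that of Ref.~\cite{PS}, but the chemical potential used there is $Z(\mu_0-\mu_0^*)$. Ours equals this times $b=\re D_+(0)/(\mu_0-\mu_0^*)$, which need not be unity because the self-energy responds to $\mu_0$. A constant $b$ only relabels the universal curves. However, it multiplies the low-temperature density at a given label by $b^{3/2}$, and so mimics an interaction shift of the chemical potential even in an ideal gas.

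\textit{Discussion and outlook.}--- We have shown that the model has a universal nonrelativistic limit, described by a one-parameter family of explicit functions. The unitary gas is both interacting and scale invariant with $z=2$, and no member of this family has both properties. Tuning the four parameters therefore cannot reproduce that gas as $c\to\infty$, although the model may still give useful fits at finite $c$.

All our statements concern classical gravity with probe fermions, in which the large-$N$ limit is taken first. The horizon curvature grows as $\ln(M_0/T)$, so corrections to this approximation would eventually matter. A dual of the unitary gas presumably requires a self-energy whose weight at negative frequencies is generated by the nonrelativistic density itself. Here that weight is already present at $\mu=T=0$, which causes the divergence in Eq.~\eqref{contact}. A bulk field dual to the pair operator is a natural candidate for supplying it.

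\onecolumngrid
\section*{Supplemental material}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Sections I and II prove the theorem, and Sec.~III constructs sequences to which it applies. The constants implied by $O$, $\lesssim$ and $\asymp$ do not change along the sequence, and $\gamma$ denotes a sufficiently small positive constant. We may pass to subsequences, because the claimed limit is the same for all of them.

\section*{I. The bulk theory at low temperatures}

\subsection*{A. Bounds valid for every background}

Let a prime denote $\dd/\dd y$, and define
\[
u=\frac{a'}a,\quad v=\frac{r'}r,\quad\theta=u+3v,\quad E=\frac{A_t'}a,\quad W=12+\tfrac32\phi^2,\quad\Delta=2W-E^2 .
\]
The Maxwell equation gives $E=Q/r^3$, with $Q>0$ because $\mu_0>0$. The other field equations are
\begin{equation}\label{eom}
\phi''+\theta\phi'+3\phi=0,\quad u'+\theta u=\frac{W+E^2}3,\quad v'=v(u-v)-\frac{\phi'^2}6,\quad\Delta=12v(u+v)-\phi'^2 .
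\end{equation}
They imply
\begin{equation}\label{cons}
v'+\theta v=\frac\Delta6,\qquad\theta'+\theta^2=W+\frac\Delta6,\qquad ar^3(u-v)=\frac12QA_t+2\pi Tr_+^3 ,
\end{equation}
where a subscript $+$ on a background field denotes its horizon value. Near the horizon $u\simeq1/y$, $v=O(y)$ and $\phi'\simeq-3\phi_+y/2$. We have $\phi_+\ne0$, since otherwise $\phi$ vanishes identically.

The third equation in \eqref{eom} reads $(r'/a)'=-r\phi'^2/6a$. As $r'/a\to1$ at the boundary, it follows that $v>0$. Equation \eqref{cons} then gives $u>v$.

Next let $\xi=-\phi'/\phi$, which starts at zero and obeys $\xi'=3-\theta\xi+\xi^2$. As long as $0\le\xi\le\sqrt3$, the function $\phi^2$ decreases and $\theta'+\theta^2>W-\phi'^2/6\ge12+\phi^2$. Hence $\theta$, which starts at $+\infty$, stays above $\sqrt{12+\phi^2}$. Then $\xi'$ is positive at $\xi=0$ and negative at $\xi=\sqrt3$, so $\xi$ never leaves this interval. In particular $\phi$ has no zero and is positive. Furthermore, $(-\phi')'=3\phi-\theta(-\phi')$ is negative when $-\phi'=3$. Using also the last equation in \eqref{eom}, we arrive at
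\begin{equation}\label{b1}
0\le-\phi'\le\min(3,\sqrt3\phi),\qquad u>\tfrac14\sqrt{12+\phi^2},\qquad E^2+24v^2\le2W+9 .
\end{equation}

It follows that $a''/a=u'+u^2\le W+3$. On an interval of length $\min(y,W^{-1/2})$ ending at $y$, the function $W$ changes by a bounded factor, and comparison with the hyperbolic-cotangent solution bounds $u$ from above. Finally, $(u/E)'=[(W+E^2)/3-u^2]/E$ is positive when $E=\sqrt3u$, so $E\le\sqrt3u$ and $A_t'\le\sqrt3a'$. Thus
\begin{equation}\label{b2}
u\lesssim\sqrt W+1/y,\qquad0\le A_t\le\sqrt3\,a .
\end{equation}
We also note that $\xi'\ge3-\theta\xi$, so $\phi$ decays exponentially on any long interval where $\theta$ is bounded.

\subsection*{B. Formation of the throat}

After eliminating $E^2$, Eq.~\eqref{eom} is an autonomous system for $(\phi,\phi',u,v)$. The AdS$_5$ point $(0,0,1,1)$ is a sink, with exponents $-1,-3,-4,-6$. Fix a small number $\delta$ and let $y_0$ be the last point at which $\phi+E+u-v=\delta$. We use the scaling symmetry to set $r(y_0)=1$.

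For $y\ge y_0$ the solution is $O(e^{-(y-y_0)})$ away from the sink, and $a\asymp r\asymp e^{y-y_0}$. The equation for $\xi$ gives $\xi=1+O(e^{-(y-y_0)})$, so $M_0\asymp\phi(y_0)$. We also have $E(y_0)=Q\lesssim\mu_0$, because $A_t'=Qa/r^3$. Bounding $u-v$ by Eq.~\eqref{cons} yields
\begin{equation}\label{norm}
\delta\lesssim M_0+\mu_0+T .
\end{equation}
Condition (i) therefore implies $M_0\asymp\mu_0\asymp1$ and $T\to0$ in these units. Three consequences follow.

First, $y_0\to\infty$. Otherwise $\phi\le\delta+3y_0$ is bounded, and $a''\le(W+3)a$ gives $a(y_0)=O(T)$, contradicting $a(y_0)\asymp1$.

Second, $\phi_+\to\infty$. Otherwise $\theta$ is bounded for $y\ge1$, so $\phi$ decays exponentially and $M_0\asymp\phi(y_0)\to0$.

Third, $Q\asymp1$. Since $u>\sqrt3/2$ and $A_t\le\sqrt3a$, there is a fixed $L$ with $qA_t(y_0-L)\le\mu_0/2$. By Eq.~\eqref{b1}, $r\gtrsim1$ for $y\ge y_0-L$. Hence $\mu_0/2\le qQ\int_{y_0-L}^\infty a\,\dd y/r^3\lesssim Q$.

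We now show that $v\le12/\phi$ wherever $\phi$ is large. At a point where $v\phi=12$, Eqs.~\eqref{eom} and \eqref{b1} give $(v\phi)'\ge3\phi/2-180/\phi$, which is positive for $\phi\ge11$. So if $v\phi>12$ at a point with $\phi=\bar\phi>11$, this inequality persists outward until $\phi=11$. Since $|\phi'|\le3$, the function $\ln r$ increases on the way by at least $4\ln(\bar\phi/11)$. At the starting point we then have $E\ge Q(\bar\phi/11)^{12}$. This is compatible with $E^2\le3\bar\phi^2+33$ only for bounded $\bar\phi$.

Choose a large fixed $\phi_1$ above this bound, and define $y_1$ by $\phi(y_1)=\phi_1$. We call $0\le y\le y_1$ the throat. Its length diverges. The distance $y_0-y_1$ is bounded, because $\phi$ decays exponentially beyond $y_1$. Along a subsequence the data at $y_1$ converge, and so does the background as a function of $y-y_1\ge-L$, for every fixed $L$.

In the throat $\Delta=O(1)$. For $y\ge1/\phi_+$ this follows from Eq.~\eqref{eom}, since there $u\lesssim\phi$ and $v\le12/\phi$. For smaller $y$ it follows by integrating $\Delta'=6\phi\phi'+6vE^2=O(\phi_+)$. Consequently $uv=O(1)$ throughout the throat, and
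\begin{equation}\label{app}
u'+u^2=W-\frac\Delta3-3uv=h^2+O(1),\qquad h\equiv\sqrt{3/2}\,\phi .
\end{equation}

Introduce $\tau=\int_0^yh\,\dd y$, which runs up to $\tau_1=\tau(y_1)\to\infty$. The ratio $\zeta=h/u$ is bounded, vanishes at the horizon, and obeys $\dd\zeta/\dd\tau=1-\zeta^2+O(\zeta/h^2)$. Subtracting the equation for $\tanh\tau$ and using that $h$ decreases gives $|\zeta-\tanh\tau|\lesssim h^{-2}\tanh^2\tau$. Therefore
\begin{equation}\label{throat}
\frac uh=\coth\tau+O(h^{-2}),\qquad j\equiv\frac{2\pi T}{ah}=\frac1{\sinh\tau}\exp\int_0^\tau O(h^{-2})\,\dd\tau,\qquad\frac1r=O(h^{1/3}) .
\end{equation}
The second relation follows from $\dd\ln j/\dd\tau=-u/h-h'/h^2$ and $j\tau\to1$ at the horizon. The third follows from $r^3=Q/E$. Note that $j(\tau_1)\asymp T$, and that $h\to\infty$ uniformly on bounded intervals of $\tau$.

\section*{II. Probe spinors}

Write $S=YX^{-1}$ and $\chi=(X,Y)^{\rm T}$, and let the Pauli matrices $\varrho_i$ act on the pair $(X,Y)$. Equation \eqref{ric} follows from the linear system
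\begin{equation}\label{lin}
\chi'=(M\varrho_3+\varrho_1B-iw\varrho_2)\chi .
\end{equation}
The infalling solution is $y^{-i\varpi}$ times a regular function with $Y=iX$ at the horizon, where $\varpi=\omega/2\pi T$. For real $k$ we have $(\chi^\dagger\varrho_2\chi)'=2\im w\,\chi^\dagger\chi$, so $\im S>0$ for $\im\omega>0$, as used in the main text. Below, $\varpi$ lies in a compact subset of $\im\varpi>-1/2$, and $k$ is complex with $|k|\le1$.

For $y\ge y_1$, the equations for $e^{-M(y-y_1)}X$ and $e^{M(y-y_1)}Y$ have coefficients of order $e^{-(1-2|M|)(y-y_1)}$, which are integrable. The map from $\chi(y_1)$ to $(X_\infty,Y_\infty)=\lim(r^{-M}X,r^MY)$ is therefore entire in $\omega$ and $k$, and real when they are real. It converges along our subsequence to an invertible map.

\subsection*{A. The region near the horizon}

Let $\varsigma$ be the sign of $\lambda$. The matrix $\varsigma\varrho_1\sigma_3$ anticommutes with $\varrho_2$. We take a real basis of its $+1$ eigenspace consisting of eigenvectors of $\sigma_3$, and use the image under $-i\varrho_2$ as a basis of the $-1$ eigenspace. The corresponding components $f_\pm$ of $\chi$ obey
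\begin{equation}\label{f}
\frac{\dd}{\dd\tau}\begin{pmatrix}f_+\\f_-\end{pmatrix}=\left[\begin{pmatrix}\nu&-\varpi j\\\varpi j&-\nu\end{pmatrix}+V\right]\begin{pmatrix}f_+\\f_-\end{pmatrix},\qquad\|V\|\le\frac{|M|+\sqrt3q+|k|/r}h=O(h^{-2/3}),
\end{equation}
with $f_-=if_+$ at the horizon.

On bounded intervals of $\tau$, both $V$ and $j-1/\sinh\tau$ tend uniformly to zero. The infalling solution then converges as well. Indeed, after extracting $\tau^{-i\varpi}$ it solves a Volterra equation whose kernel is bounded by a constant times $1+(\tau'/\tau)^{2\im\varpi}$, which is integrable over $0<\tau'<\tau$.

The limiting system is the Dirac equation of an AdS$_2$ black hole without an electric field \cite{FILMV}. Put $s=-i\varpi$, $t=1-e^{-2\tau}$, $f_+=e^{\nu\tau}t^sF_1$ and $f_-=ie^{(\nu-1)\tau}t^sF_2$. With $d=s+\frac12-\nu$, the equations become
\[
t\,\partial_tF_1+sF_1=sF_2,\qquad t(1-t)\,\partial_tF_2+(s-d\,t)F_2=sF_1 .
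\]
These are contiguous relations for $F_1={}_2F_1(s,d;2s+1;t)$ and $F_2={}_2F_1(s+1,d;2s+1;t)$. As $t\to1$,
\[
F_1\to\frac{\Gamma(2s+1)\Gamma(\frac12+\nu)}{\Gamma(s+1)\Gamma(s+\frac12+\nu)}\neq0,\qquad
e^{(2\nu-1)\tau}F_2\to\frac{\Gamma(2s+1)\Gamma(\frac12-\nu)}{\Gamma(s+1)\Gamma(s+\frac12-\nu)}\quad(\nu<\tfrac12),
\]
while $F_2=O(\tau)$ for $\nu\ge1/2$. Hence the ratio $R_0=f_-/f_+$ tends to zero at large $\tau$ for every $\nu>0$. For $\nu<1/2$,
\begin{equation}\label{Fnu}
e^{2\nu\tau}R_0\to\mathcal F(\varpi)\equiv i\,\frac{\Gamma(\frac12-\nu)\,\Gamma(\frac12+\nu-i\varpi)}{\Gamma(\frac12+\nu)\,\Gamma(\frac12-\nu-i\varpi)} .
\end{equation}
At $\varpi=0$ we have $R_0=ie^{-2\nu\tau}$ for all $\nu$.

\subsection*{B. Zero momentum}

The perturbation $V$ is small only as a power of $1/\ln(1/T)$ near the horizon, whereas the signal is as small as a power of $T$. We therefore remove its static part exactly. In the particle sector $\sigma_3=1$, let $\vartheta(y)$ be the polar angle of the real solution $(X,Y)$ at $\omega=0$ that starts at $\vartheta(0)=\varsigma\pi/4$. It obeys
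\begin{equation}\label{angle}
\vartheta'=\frac{qA_t}a+h\tilde p,\qquad h\tilde p\equiv\lambda\phi\cos2\vartheta-M\sin2\vartheta,\qquad hp\equiv\lambda\phi\sin2\vartheta+M\cos2\vartheta .
\end{equation}
The term $\lambda\phi\cos2\vartheta=-|\lambda|\phi\sin(2\vartheta-\varsigma\pi/2)$ is restoring, and the other terms in $\vartheta'$ are bounded. Hence $\vartheta=\varsigma\pi/4+O(1/h)$ in the throat. Since $h^2(p^2+\tilde p^2)=\lambda^2\phi^2+M^2$, we obtain $\tilde p=O(1/h)$ and $p=\nu+O(h^{-2})$.

Write the infalling solution as $(X,Y)\propto(\cos\vartheta-R\sin\vartheta,\ \sin\vartheta+R\cos\vartheta)$. Substitution in Eq.~\eqref{lin} gives the exact equation
\begin{equation}\label{R}
\frac{\dd R}{\dd\tau}=\varpi j-2pR+(\varpi j-2\tilde p)R^2,\qquad R(0)=i .
\end{equation}
Fix a large $\bar\tau$. By Sec.~II\,A, $R(\bar\tau)\to R_0(\bar\tau)$, which is small. For $\tau\ge\bar\tau$ and $|R|\le1$ we have $\dd|R|/\dd\tau\le-\nu|R|+O(e^{-\tau/2})$. Hence $|R|\lesssim e^{-\gamma\tau}$ up to $\tau_1$. We can now increase $\bar\tau$ while keeping this bound. Integrating Eq.~\eqref{R} gives
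\begin{equation}\label{rep}
\frac{R(\tau_1)}{I(\tau_1)}=\Theta(\bar\tau)\frac{R(\bar\tau)}{I(\bar\tau)}+\varpi\int_{\bar\tau}^{\tau_1}\Theta\,\frac jI\,\dd\tau,
\end{equation}
where
\[
I(\tau)=\exp\Big(-2\int_0^\tau p\,\dd\tau\Big),\qquad\Theta(\tau)=\exp\int_\tau^{\tau_1}(\varpi j-2\tilde p)R\,\dd\tau=1+O(e^{-\gamma\tau}).
\]
We abbreviate $R_1=R(\tau_1)$, $I_1=I(\tau_1)$ and $J=\int_1^{\tau_1}(j/I)\dd\tau$. Both $I_1$ and $I_1J$ tend to zero, because $j$ and $I$ decay exponentially. In Eq.~\eqref{rep} we first take the limit along the sequence and then let $\bar\tau\to\infty$. There are two cases.

If $\nu<1/2$, then $j/I\lesssim e^{-\gamma\tau}$ for large enough $\phi_1$. The integral drops out, and $R_1/I_1\to\mathcal F(\varpi)$. Moreover, $T/I_1\asymp j(\tau_1)/I_1\to0$.

If $\nu\ge1/2$, the positive function $j/I$ converges pointwise to $e^{2\nu\tau}/\sinh\tau$, which is not integrable at infinity. By Fatou's lemma $J\to\infty$. The integral dominates, and $R_1/(I_1J)\to\varpi$.

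In both cases $R_1/I_1\to i$ at $\varpi=0$.

It remains to propagate to the boundary, where $D_+=\omega+\mu_0-M_0+g^2Y_\infty/X_\infty$. The vector $(X_\infty,Y_\infty)$ has a nonzero limit and $D_+(0)$ is bounded, so $X_\infty$ has a nonzero limit. We can thus expand in the small quantities $R_1$ and $\omega$,
\begin{equation}\label{taylor}
D_+=D_0+c_1R_1+c_2\omega+O(|R_1|^2+|\omega|^2),\qquad c_1=\frac{g^2}{X_\infty^2},\qquad c_2=1+c_1\int_{y_1}^\infty\frac{X^2+Y^2}a\,\dd y .
\end{equation}
Here $D_0$ is real, and $c_1$ and $c_2$ are evaluated on the real solution with $\omega=R_1=0$ and unit norm at $y_1$. They follow from the identity $(Y\tilde X-X\tilde Y)'=(\omega-\tilde\omega)(X\tilde X+Y\tilde Y)/a$ for two solutions. Both are positive and of order one, so the two linear terms cannot cancel. We conclude that
\begin{equation}\label{two}
\frac{D_+-D_0}{c_1I_1}\to\mathcal F(\varpi)\quad(\nu<\tfrac12),\qquad\frac{D_+-D_0}{c_1I_1J+2\pi Tc_2}\to\varpi\quad(\nu\ge\tfrac12).
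\end{equation}

These are locally uniform limits of analytic functions, so they may be differentiated at $\varpi=0$. We have $\mathcal F(0)=i$ and $\mathcal F'(0)=\psi(\frac12+\nu)-\psi(\frac12-\nu)=\pi\tan\pi\nu$, with $\psi$ the digamma function. The definitions \eqref{defs} then give $Z>0$, $T/Z\to0$ and
\begin{equation}\label{k0}
\frac ZT\,D_+(Tx)-\beta\mu\to\Phi_\nu(x),\qquad\im D_+(0)\asymp I_1 .
\end{equation}
For $\nu>1/2$ the function $j/I$ grows exponentially at large $\tau$, so $I_1J\asymp j(\tau_1)\asymp T$ and $Z\asymp1$.

\subsection*{C. Nonzero momentum}

By Eq.~\eqref{f}, the matrix $\mathcal R=f_-f_+^{-1}$ obeys $\dd\mathcal R/\dd\tau=-2\nu\mathcal R+P(\mathcal R)$, where $P$ is quadratic with coefficients $O(j+h^{-2/3})$. For large $\bar\tau$ and $\phi_1$, the ball $\|\mathcal R\|\le1$ is invariant on $[\bar\tau,\tau_1]$, and any two solutions in it approach each other at least as fast as $e^{-\nu\tau}$. By Sec.~II\,A the infalling solution lies in this ball at $\bar\tau$.

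Thus $\mathcal R(\tau_1)$ differs by $O(e^{-\nu L})$ from the solution that starts at zero at $\tau_1-L$. For fixed $L$ the latter converges, because the background does. Its limit is independent of $\varpi$, because $j=O(T)$ on this interval. Letting $L\to\infty$, we find that $\mathcal R(\tau_1)$ converges uniformly on $|k|\le1$ to an analytic function independent of $\varpi$. With the normalization $f_+(\tau_1)=1$, the same holds for $X_\infty$, $Y_\infty$ and
\[
\mathcal D=(\omega+\mu_0-k\sigma_1-M_0\sigma_3)X_\infty+g^2Y_\infty .
\]

Since $G=X_\infty\mathcal D^{-1}$, we have
\[
H\equiv\frac1{\tr G}=\frac{\det\mathcal D}{\tr(X_\infty\operatorname{adj}\mathcal D)} .
\]
At $k=0$ the matrices are diagonal, with entries $X_\pm$, $Y_\pm$ and $\mathcal D_\pm$, and the denominator is $X_+\mathcal D_-+X_-\mathcal D_+$. By condition (ii), $\mathcal D_+\to0$ and $X_+$ has a nonzero limit. The limit of $\mathcal D_-$ is nonzero too. Otherwise the boundedness of $1/D_-=X_-/\mathcal D_-$ would force both $X_-$ and $Y_-$ to vanish in the limit.

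Hence $H$ converges uniformly on a fixed disk around $k=0$ to a function independent of $\varpi$. It is even in $k$, as conjugation with $\sigma_3$ shows. Its limit is real for real $k$, because the comparison solutions are real at $\varpi=0$. Cauchy's estimates now give, for $k\to0$ along the sequence,
\begin{equation}
H(\omega,k)=\frac{D_+}{1+D_+/D_-}-k^2\Big[\frac1{2m}+o(1)\Big].
\end{equation}
At fixed $\beta\epsilon_k$ we indeed have $k^2=2m(T/Z)\beta\epsilon_k\to0$. Multiplying by $Z/T$ and using Eq.~\eqref{k0} proves Eq.~\eqref{main} wherever its denominator is nonzero. This is the case for $\im x>0$. For $\nu<1/2$ it is also the case on the real axis, where the reflection formula gives
\[
\im\Phi_\nu(x)=\frac{K_\nu}\pi\cos(\pi\nu)\cosh\frac x2\,\Big|\Gamma\Big(\frac12+\nu+\frac{ix}{2\pi}\Big)\Big|^2>0 .
\]

\subsection*{D. The logarithmic correction}

To prove Eq.~\eqref{log} we need $I_1$ up to a bounded factor. We work on $1\le\tau\le\tau_1$ and put $\mathcal E=h^{-2}+e^{-\gamma\tau}$. A bounded solution of $\dd F/\dd\tau=\kappa F+O(\mathcal E)$, with a real constant $\kappa\ne0$, is itself $O(\mathcal E)$. For $\kappa<0$ this follows by integrating outward, since $h$ decreases. For $\kappa>0$ it follows by integrating inward from $\tau_1$, since $\dd h^2/\dd\tau$ is bounded.

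Equations \eqref{eom}, \eqref{throat} and \eqref{angle}, together with $E^2=2h^2+O(1)$, give in turn
\begin{align*}
\frac{\dd\phi'}{\dd\tau}&=-\phi'-\sqrt6+O(\mathcal E),&\phi'&=-\sqrt6+O(\mathcal E),\\
\frac{\dd(hv)}{\dd\tau}&=hv-1+O(\mathcal E),&hv&=1+O(\mathcal E),\\
\frac{\dd(A_t/a)}{\dd\tau}&=\sqrt2-A_t/a+O(\mathcal E),&A_t/a&=\sqrt2+O(\mathcal E),\\
\frac{\dd(h\tilde p)}{\dd\tau}&=-2\nu(h\tilde p+\sqrt2q)+O(\mathcal E),&h\tilde p&=-\sqrt2q+O(\mathcal E).
\end{align*}
Thus $h'=-3+O(\mathcal E)$ and $\Delta=6+O(\mathcal E)$, and Eq.~\eqref{app} becomes $u'+u^2=h^2+7+O(\mathcal E)$. The bounded function $F=h^2(u/h-\coth\tau)$ then obeys $\dd F/\dd\tau=-2F+10+O(\mathcal E)$, so $F=5+O(\mathcal E)$. Collecting these results,
\begin{equation}
\frac{\dd h^2}{\dd\tau}=-6+O(\mathcal E),\qquad\frac{\dd\ln(j\sinh\tau)}{\dd\tau}=\frac{-2+O(\mathcal E)}{h^2},\qquad p=\nu+\frac{M^2-2q^2+O(\mathcal E)}{2\nu h^2}.
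\end{equation}
The first relation shows that $\int\mathcal Eh^{-2}\dd\tau=O(1)$, that $\int h^{-2}\dd\tau=\frac16\ln h_+^2+O(1)$, and that $h_+^2\simeq6\tau_1$. Integrating the other two gives
\[
\ln\frac1T=\tau_1+\frac13\ln h_+^2+O(1),\qquad\ln I_1=-2\nu\tau_1+\frac{2q^2-M^2}{6\nu}\ln h_+^2+O(1).
\]
Hence $\phi_+^2\simeq4\ln(1/T)$ and $I_1\asymp T^{2\nu}\ln^\eta(1/T)$. With Eq.~\eqref{k0}, this completes the proof of the theorem.

\section*{III. On the existence of nonrelativistic limits}

We first show that every value of $\mu_0/M_0$ occurs at arbitrarily low temperatures. Fix $\phi_+>0$ and vary the horizon field $E_+$. For $E_+=0$ we have $\Delta>0$, so $v>0$ by Eq.~\eqref{cons} and the bounds of Sec.~I\,A apply. Then $\phi\to0$ and $u-v\to0$, so the solution reaches the sink.

The set of $E_+$ for which the solution reaches the sink is open. It is bounded, because $v>0$ requires $\Delta_+\ge0$. Let $E_c$ be the first value outside it. As $E_+\uparrow E_c$ we must have $y_0\to\infty$, since otherwise the limiting solution would reach the sink as well. Therefore $M_0\asymp\phi(y_0)\to0$.

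Furthermore, $(r^3a')'\ge0$ and Eq.~\eqref{b1} give $a\gtrsim TW_+^{-1/2}$ at $y=W_+^{-1/2}$. Using $u>\sqrt3/2$ and $\phi_+\le\delta+3y_0$, we obtain $T\lesssim(1+y_0)e^{-\sqrt3y_0/2}$, so $T\to0$. Equation \eqref{norm} then forces $\mu_0/M_0\to\infty$. By continuity, every positive value of $\mu_0/M_0$ is attained for each $\phi_+$. If we now let $\phi_+\to\infty$ with $\mu_0/M_0$ bounded, then $y_0\to\infty$, and the same two estimates give $T/M_0\to0$.

Next assume $\sqrt3q\le M$. At $\omega=k=0$ we have $0\le w\le M$ by Eq.~\eqref{b2}. On the circle $|S_\pm|=1$, the diagonal entries of $S$ obey $(|S_\pm|^2)'=-4M+4w\re S_\pm\le0$. Thus $|S_\pm|\le1$, and integrating Eq.~\eqref{ric} from $y_0$ shows that $\lim r^{2M}S$ is uniformly bounded. By Sec.~II\,C it is then also bounded on a fixed disk in $k$.

For each large $\phi_+$, take an interval of $E_+$ on which $\mu_0/M_0$ runs through $[1/2,2]$. There
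\[
D_\pm(0)=\mu_0\mp M_0+O(g^2),\qquad m=\mu_0+O(g^2).
\]
For small $g$ the conditions on $D_-$ and $m$ hold, and $\re D_+(0)$ runs from a negative to a positive value of order one. Equation \eqref{two} required only that $D_+(0)$ be bounded, so $Z/T\to+\infty$ uniformly on the interval. Hence $\beta\mu=Z\re D_+(0)/T$ takes any prescribed value at some point of it. At these points $D_+(0)\to0$ by Eq.~\eqref{k0}, and conditions (i)--(iii) are all satisfied.

\section*{Appendix A: Conventions}

The metric functions $f$ and $\chi$ of Ref.~\cite{PS} are related to ours by $\dd y=\dd r/\sqrt f$ and $a=\sqrt fe^{-\chi/2}$. Equation (3) of that work becomes our Eq.~\eqref{ric} upon writing $\Xi=\gamma^0S$. The Hermitian matrices $-i\gamma^0$ and $-\gamma^0\gamma^ik_i/k$ anticommute and square to one, and on each helicity subspace we represent them by $\sigma_3$ and $\sigma_1$. The overall sign of $G$ is chosen so that $\rho\ge0$. The factor $Z$ of Ref.~\cite{PS} is defined by $1/Z=\partial_\omega\re H(0,0)$. It agrees asymptotically with ours, because $ZH(Tx,0)/T$ and $ZD_+(Tx)/T$ have the same analytic limit.

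\end{document}
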